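# A direct comparison proof of the optimal gradient estimate for degenerate elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Araújo–Ricarte–Teixeira theorem on optimal $C^{1,\alpha}$ regularity for $\mathcal H(x,Du)F(x,D^2u)=f$, where $\mathcal H(x,p)\simeq|p|^\gamma$. The degeneracy is removed by a single sup-convolution, whose kernel is a paraboloid plus a small Gaussian bump. The resulting comparison lemma needs no modulus of continuity for $u$, and it yields both the Hölder estimate and the improvement of flatness. The proof quotes only textbook facts about uniformly elliptic equations $G(D^2h)=0$ with constant coefficients.

## 1. Introduction

Let $\|M\|$ denote the operator norm of a symmetric $d\times d$ matrix, and fix $0<\lambda\le\Lambda$. We call an operator $G$ *elliptic* if $G(0)=0$ and

$$\lambda\|P\|\le G(M+P)-G(M)\le\Lambda\|P\|\qquad\text{for all }M\text{ and all }P\ge0 .$$

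All equations are understood in the viscosity sense.

### The classical facts used

Let $G$ be elliptic.

**(C) Comparison** [4, Theorem 5.3 and Corollary 3.7]. If $\Omega$ is bounded and open, $v,h\in C(\overline\Omega)$, and $G(D^2v)\ge0\ge G(D^2h)$ in $\Omega$, then $v-h\le\max_{\partial\Omega}(v-h)$.

**(D) Dirichlet problem** (Perron's method; see [5, Theorem 1.1]). For each $g\in C(\partial B_1)$ there is $h\in C(\overline B_1)$ with $G(D^2h)=0$ in $B_1$ and $h=g$ on $\partial B_1$.

**(R) Regularity** [4, Corollary 5.7]. There are $\alpha_0\in(0,1]$ and $C_0$, depending only on $d,\lambda,\Lambda$, with the following property. If $G(D^2h)=0$ in $B_1$, then for $|x|\le\frac12$,

$$|h(x)-h(0)|\le C_0|x|\operatorname*{osc}_{B_1}h,\qquad |h(x)-h(0)-Dh(0)\cdot x|\le C_0|x|^{1+\alpha_0}\operatorname*{osc}_{B_1}h .$$

Below, $\alpha_0$ is any exponent for which (R) holds. So the condition $\alpha<\alpha_0$ covers every $\alpha$ below the optimal exponent.

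### The theorem

**Theorem** (Araújo–Ricarte–Teixeira [1, Theorem 3.1]). *Let $\gamma>0$, let $\mathcal H(x,p)\ge\lambda|p|^\gamma$, and let $f$ be bounded. Suppose that each $F(x,\cdot)$ is elliptic and that*

$$|F(x,M)-F(y,M)|\le\omega(|x-y|)\,\|M\|,\tag{1}$$

*where $\omega$ is nondecreasing and $\omega(0^+)=0$. Let $u\in C(B_1)$ be a bounded solution of*

$$\mathcal H(x,Du)\,F(x,D^2u)=f\quad\text{in }B_1 .$$

*Then for every $\alpha\in(0,\alpha_0)\cap\big(0,\frac1{1+\gamma}\big]$,*

$$\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\Big(\|u\|_{\infty}+\|f\|_{\infty}^{1/(1+\gamma)}\Big),\qquad C=C(d,\lambda,\Lambda,\alpha,\omega).\tag{2}$$

This is the full theorem, including merely continuous coefficients and the endpoint $\alpha=\frac1{1+\gamma}$. The forms of (1) and (2) correct two slips in the printed statement of [1]; see Section 6.

### Previous proofs

Imbert and Silvestre [7] proved $C^{1,\alpha}$ regularity for some small $\alpha$, and [1] obtained the sharp range from their method. After an affine function is subtracted, the equation degenerates at an arbitrary slope $q$, and all estimates must be uniform in $q$. The proof in [7, 1] has five parts:

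1. a Lipschitz estimate for large $|q|$, by the Ishii–Lions method [8] and the Jensen–Ishii matrix lemma;
2. a Hölder estimate for bounded $|q|$, from Imbert's Harnack inequality for degenerate equations [6];
3. a compactness argument, with separate cases for bounded and unbounded slopes;
4. a "cutting lemma", which says that $|Du-q|^\gamma G(D^2u)=0$ implies $G(D^2u)=0$;
5. Caffarelli's iteration [3].

Birindelli and Demengel [2] use a second Ishii–Lions argument in place of part 2. Combined with the iteration in [1], this is the most elementary earlier route that I know. The recent extension to $L^p$ data by Kim and Lee [12] replaces parts 1 and 2 by sliding paraboloids and cusps. It still uses two gradient regimes and compactness.

### What is new

We replace parts 1–4 by one direct comparison (Lemma 1) and a short consequence of it (Lemma 2). There are two ideas.

* **The kernel is flat exactly where its slope is $q$.** At each point of the sup-convolution, either the equation is nondegenerate or the flatness of the kernel supplies the missing inequality. Changing $q$ only moves the bump, so the size of $q$ never matters.
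* **The comparison allows an additive defect $m$ in the modulus of continuity, and returns it with coefficient exactly one.** The defect therefore cancels at a maximum point. So the approximation lemma implies equicontinuity, whereas the earlier proofs need equicontinuity to prove the approximation lemma.

No compactness argument, cutting lemma, or result on degenerate equations is used. Jensen's theorem and the Krylov–Safonov theory enter only through (C) and (R), on which the earlier proofs also rely. As by-products, all constants are computable from $C_0$ and the data, and the constant in (2) does not depend on $\gamma$.

Several tools are borrowed. Sup-convolution of viscosity solutions goes back to Jensen, Lions and Souganidis [9]. Kernels that are flat at the origin were used for singular equations by Julin and Juutinen [10] and by Katzourakis [11]. The function $g$ in Lemma 1 is McShane's Hölder envelope. The function $\Phi$ in Lemma 2 is the usual one from the Ishii–Lions method, although we never differentiate it. Lemma 3 and Section 5 are the standard iteration of [3, 7, 1].

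## 2. Approximate solutions

We say that $u\in C(\overline B_R)$ is an **$\varepsilon$-solution** in $B_R$ if, for some elliptic $G$ and some $q\in\mathbb R^d$,

$$|G(D^2u)|\le\varepsilon\,(1+\|D^2u\|)\qquad\text{wherever }|Du-q|\ge\varepsilon .$$

Precisely, suppose a smooth $\varphi$ touches $u$ at $x\in B_R$ with $|D\varphi(x)-q|\ge\varepsilon$, and put $M=D^2\varphi(x)$. We require $G(M)\ge-\varepsilon(1+\|M\|)$ if $\varphi$ touches from above, and $G(M)\le\varepsilon(1+\|M\|)$ if it touches from below.

The class grows with $\varepsilon$ and is unchanged by adding constants. If $u$ is an $\varepsilon$-solution, so is $-u$, with operator $-G(-\,\cdot)$ and vector $-q$. The class is also stable under scaling:

**(S)** *If $u$ is an $\varepsilon$-solution, $0<r\le1$ and $b\ge r$, then $u(x_0+rx)/b$ is an $\varepsilon$-solution on any ball where it is defined.*

To see this, use the vector $rq/b$ and the operator $tG(\cdot/t)$ with $t=r^2/b$, and note that $r/b\le1$ and $t\le1$.

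## 3. The comparison lemma

**Lemma 1.** *For each $\delta\in(0,1)$ there is $\varepsilon(\delta)=c(\lambda,\Lambda)\,\delta^5>0$ with the following property. Let $u$ be an $\varepsilon(\delta)$-solution in $B_2$ with operator $G$. Suppose that, for some $m\ge0$,*

$$u(x)-u(y)\le m+|x-y|^{1/2}\qquad\text{for all }x,y\in\overline B_2 .\tag{3}$$

*Then there is a solution of $G(D^2h)=0$ in $B_1$ with*

$$\operatorname*{osc}_{B_1}h\le2,\qquad \operatorname*{osc}_{B_1}\,(u-h)\le m+\delta .$$

**Proof.** Put $g(x)=\min_{y\in\overline B_2}\big(u(y)+|x-y|^{1/2}\big)$. On $\overline B_2$ we have

$$u-m\le g\le u,\qquad |g(x)-g(y)|\le|x-y|^{1/2},\qquad \operatorname{osc}g\le2,$$

where the first inequality is (3). By (D), let $h$ solve $G(D^2h)=0$ in $B_1$ with $h=g$ on $\partial B_1$. By (C), $\min g\le h\le\max g$, so $\operatorname{osc}h\le2$.

Let $0<s\le\frac12$. We prove the following, with a constant $C_2=C_2(\lambda,\Lambda)\ge1$.

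> **Claim.** If $U\le g$ is an $s^5$-solution in $B_2$ with operator $G$, then $U\le h+C_2s$ in $B_1$.

The Claim gives $u-m\le h+C_2s$. Its proof uses only the Hölder bound on $g$, so it also applies to $-u\le-g$, with $-h$ and $-G(-\,\cdot)$. This gives $u\ge h-C_2s$. The lemma follows with $s=\delta/(2C_2)$ and $\varepsilon(\delta)=s^5$.

*Step 1: the kernel.* Let $q$ be the vector associated with $U$, and define

$$\psi(z)=\frac{|z|^2}{s^3}+s\,e^{-|w|^2},\qquad\text{where }w=\frac{z-\frac12s^3q}{s^2}.$$

Differentiation gives

$$D\psi-q=\frac2s\big(1-e^{-|w|^2}\big)w,$$

$$D^2\psi=\frac{2(1-e^{-|w|^2})I+4e^{-|w|^2}\,w\otimes w}{s^3}\le\frac{6\min\{1,|w|^2\}}{s^3}\,I .$$

If $|w|\le s^2$, then $D^2\psi\le6sI$. If $|w|\ge s^2$, then $|D\psi-q|\ge2s(1-e^{-s^4})\ge s^5$. Thus $D^2\psi\le6s^{-3}I$ everywhere, and at each point

$$D^2\psi\le6sI\qquad\text{or}\qquad|D\psi-q|\ge s^5 .\tag{4}$$

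*Step 2: the sup-convolution.* On $\overline B_1$, define the continuous function

$$v(x)=\max_{y\in\overline B_2}\big(U(y)-\psi(y-x)\big).$$

It satisfies

$$U-s\le v\le g+s .\tag{5}$$

The first inequality follows by taking $y=x$. The second follows from $U(y)\le g(x)+|x-y|^{1/2}$ and the inequality $\tau^{1/2}-s^{-3}\tau^2\le s$, valid for all $\tau\ge0$.

Let $\Omega=\{x\in B_1:v(x)>h(x)\}$. If $x\in\Omega$ and $y$ attains the maximum defining $v(x)$, then

$$s^{-3}|y-x|^2\le\psi(y-x)=U(y)-v(x)\le g(y)-h(x)\le2 .$$

Hence $|y-x|\le\frac12$, and $y$ is an interior point of $B_2$.

*Step 3: $G(D^2v)\ge-C_1s$ in $\Omega$, with $C_1=C_1(\lambda,\Lambda)$.* Let $\varphi$ touch $v$ from above at $x\in\Omega$. Take $y$ as in Step 2, and put $z=y-x$ and $M=D^2\varphi(x)$. For small $\xi$, the definition of $v$ gives

$$\varphi(x+\xi)\ge U(y+\xi)-\psi(z),\qquad \varphi(x+\xi)\ge U(y)-\psi(z-\xi),$$

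with equality at $\xi=0$. The first inequality says that a translate of $\varphi$ touches $U$ from above at $y$. The second gives

$$D\varphi(x)=D\psi(z),\qquad M\ge-D^2\psi(z).$$

If the first alternative in (4) holds at $z$, then $G(M)\ge G(-6sI)\ge-6\Lambda s$.

If the second holds, then $|D\varphi(x)-q|\ge s^5$. The inequality for $U$ at $y$ therefore applies:

$$G(M)\ge-s^5(1+\|M\|).$$

We may assume $G(M)\le0$. With $K=6s^{-3}$ we have $M+KI\ge0$, so

$$\lambda\|M+KI\|\le G(M)-G(-KI)\le\Lambda K .$$

Thus $\|M\|\le6(1+\Lambda/\lambda)s^{-3}$, and again $G(M)\ge-C_1s$.

*Step 4: comparison.* By Step 3 and ellipticity, $v+\frac{C_1s}{2\lambda}|x|^2$ is a subsolution of $G=0$ in $\Omega$. On $\partial\Omega$ we have $v\le h+s$: at points of $B_1$ we have $v=h$, and on $\partial B_1$ we use (5).

By (C), $v\le h+s+\frac{C_1s}{2\lambda}$ in $\Omega$. This holds trivially in $B_1\setminus\Omega$. Since $U\le v+s$, the Claim follows with $C_2=2+\frac{C_1}{2\lambda}$. ∎

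## 4. Two consequences

**Lemma 2** (Hölder estimate). *There are $\varepsilon_1>0$ and $L\ge1$, depending only on $C_0,\lambda,\Lambda$, such that every $\varepsilon_1$-solution in $B_4$ with $\operatorname{osc}u\le1$ satisfies*

$$|u(x)-u(y)|\le L|x-y|^{1/2}\qquad\text{for }x,y\in\overline B_2 .$$

**Proof.** Set $\rho=(2C_0+3)^{-2}$, $L=6/\rho$ and $\varepsilon_1=\varepsilon(\rho)$. Fix $x_0\in\overline B_2$. It suffices to show that

$$\Phi(x,y)=u(x)-u(y)-L|x-y|^{1/2}-|y-x_0|^2\le0\quad\text{on }\overline B_4\times\overline B_4,$$

since we may then take $y=x_0$.

Suppose instead that $\Phi$ has a positive maximum at $(\bar x,\bar y)$. Then $|\bar y-x_0|<1$ and $0<|\bar x-\bar y|<L^{-2}$. Write $\bar x=\bar y+re$ with $|e|=\rho$. Then $0<r<\frac12$, so $\overline B_{2r}(\bar y)\subset B_4$. By (S),

$$\tilde u(x)=\frac{u(\bar y+rx)}{L\sqrt r}$$

is an $\varepsilon_1$-solution in $B_2$. Since $\Phi(\bar x,\bar y)>0$, the number

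$$\mu=\tilde u(e)-\tilde u(0)-\sqrt\rho$$

is positive. For $x,y\in\overline B_2$, the inequality $\Phi(\bar y+rx,\bar y+ry)\le\Phi(\bar x,\bar y)$ gives

$$\tilde u(x)-\tilde u(y)-|x-y|^{1/2}\le\mu+\frac{|\bar y+ry-x_0|^2-|\bar y-x_0|^2}{L\sqrt r}\le\mu+\frac{4r+4r^2}{L\sqrt r}\le\mu+\rho .$$

So Lemma 1 applies to $\tilde u$ with $m=\mu+\rho$ and $\delta=\rho$. Using (R) for the resulting $h$, we obtain

$$\mu+\sqrt\rho=\tilde u(e)-\tilde u(0)\le h(e)-h(0)+\mu+2\rho\le\mu+(2C_0+2)\rho .$$

The term $\mu$ cancels. Since $\sqrt\rho=(2C_0+3)\rho$, this is a contradiction. ∎

**Lemma 3** (Improvement of flatness). *Let $0<\alpha<\alpha_0$. There are $\theta\in(0,\frac18]$ and $\varepsilon_2>0$, depending only on $C_0,\alpha_0,\lambda,\Lambda,\alpha$, with the following property. For every $\varepsilon_2$-solution in $B_4$ with $\operatorname{osc}u\le1$, there is $p\in\mathbb R^d$ such that*

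$$\operatorname*{osc}_{B_{4\theta}}\,(u-p\cdot x)\le\theta^{1+\alpha}.$$

**Proof.** Choose $\theta\le\frac18$ with $L(1+64C_0)\theta^{\alpha_0-\alpha}\le1$. Put $\delta=\theta^{1+\alpha_0}$ and $\varepsilon_2=\min\{\varepsilon_1,\varepsilon(\delta)\}$. By Lemma 2 and (S), Lemma 1 applies to $u/L$ with $m=0$. Take $p=L\,Dh(0)$. Then (R) gives

$$\operatorname*{osc}_{B_{4\theta}}\,(u-p\cdot x)\le L\big(\delta+4C_0(4\theta)^{1+\alpha_0}\big)\le\theta^{1+\alpha}.\qquad∎$$

## 5. Proof of the theorem

Write $\varepsilon=\varepsilon_2$, and fix $r_0\in(0,\frac1{16}]$ with $\omega(4r_0)\le\varepsilon$. Set

$$A=r_0^{-1-\alpha}\operatorname*{osc}_{B_1}u+\frac1\varepsilon\Big(\frac{\|f\|_\infty}{\lambda}\Big)^{1/(1+\gamma)} .$$

We may assume $A>0$. For $x_0\in B_{1/2}$ and $0<r\le\frac12$, let

$$E(x_0,r)=\min_{p\in\mathbb R^d}\ \operatorname*{osc}_{B_r(x_0)}(u-p\cdot x),$$

and let $p(x_0,r)$ be a minimizer.

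*Iteration.* We show by induction that

$$E(x_0,4r)\le Ar^{1+\alpha}\qquad\text{for }r=\theta^kr_0,\quad k=0,1,2,\dots\tag{6}$$

The case $k=0$ holds by the choice of $A$. Assume (6) for some $r$. Let $p=p(x_0,4r)$, and define

$$\tilde u(x)=\frac{u(x_0+rx)-r\,p\cdot x}{Ar^{1+\alpha}},\qquad q=-\frac{p}{Ar^\alpha},\qquad t=\frac{r^{1-\alpha}}A,\qquad G(M)=tF(x_0,M/t).$$

Then $G$ is elliptic and $\operatorname{osc}_{B_4}\tilde u\le1$. We check that $\tilde u$ is an $\varepsilon$-solution in $B_4$.

Let $\varphi$ touch $\tilde u$ from above at $x\in B_4$, with $|D\varphi(x)-q|\ge\varepsilon$ and $M=D^2\varphi(x)$. The corresponding test function for $u$ at $x'=x_0+rx$ has Hessian $M/t$. Its gradient is $Ar^\alpha(D\varphi(x)-q)$, which has length at least $\varepsilon Ar^\alpha$. Since $\|f\|_\infty\le\lambda(\varepsilon A)^{1+\gamma}$ and $\alpha(1+\gamma)\le1$, the equation gives

$$tF(x',M/t)\ge-\frac{t\,\|f\|_\infty}{\lambda(\varepsilon Ar^\alpha)^\gamma}\ge-\varepsilon\,r^{1-\alpha(1+\gamma)}\ge-\varepsilon .$$

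By (1), $G(M)\ge-\varepsilon-\omega(4r)\|M\|\ge-\varepsilon(1+\|M\|)$. Touching from below is symmetric.

Lemma 3 now gives $E(x_0,4\theta r)\le A(\theta r)^{1+\alpha}$, which completes the induction.

*Conclusion.* What remains is Campanato's standard argument. Since $E$ is nondecreasing in $r$ and at most $\operatorname{osc}u$, (6) gives $E(x,r)\le CAr^{1+\alpha}$ for all $x\in B_{1/2}$ and $r\le\frac12$.

If $x,y\in B_{1/2}$ and $|x-y|\le r/2$, then $B_{r/2}(y)\subset B_r(x)$. Comparing the two linear functions on the smaller ball gives

$$|p(x,r)-p(y,r/2)|\le\frac{E(x,r)+E(y,r/2)}{r}\le CAr^\alpha .\tag{7}$$

Taking $y=x$ shows that $p(x,2^{-k})$ converges, and lies within $CA2^{-k\alpha}$ of its limit. By the bound on $E$, the function $u$ is differentiable at $x$ and the limit is $Du(x)$. Since $|p(x,\frac12)|\le2\operatorname{osc}u$, we get $|Du|\le CA$ in $B_{1/2}$.

For $0<|x-y|\le\frac14$, apply (7) with the dyadic $r$ satisfying $r/4<|x-y|\le r/2$. This gives

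$$|Du(x)-Du(y)|\le CA|x-y|^\alpha .$$

For $|x-y|>\frac14$ the same inequality follows from $|Du|\le CA$. Finally, $\lambda^{-1/(1+\gamma)}\le\max\{1,\lambda^{-1}\}$, so (2) holds with $C$ independent of $\gamma$. ∎

**Corollary** ([1, Corollary 3.2]). *If in addition $F$ is concave in $M$, then $u\in C^{1,1/(1+\gamma)}_{\rm loc}(B_1)$. This exponent is optimal.*

**Proof.** We applied (R) only to operators of the form $tF(x_0,\cdot/t)$. These are concave, so the Evans–Krylov theorem [4, Theorem 6.6] gives (R) for them with $\alpha_0=1$. Optimality is shown by the example $u=|x|^{1+1/(1+\gamma)}$ from [7], for which $|Du|^\gamma\Delta u$ is constant. ∎

## 6. Two slips in the printed statement

This section is not used in the proof. It shows that both corrections to the wording of [1] are necessary.

**The right side of (2).** In [1] it is printed as $C\|u\|_\infty$, with $C$ depending on $\|f\|_\infty$. The normalization in [1, Section 7] actually gives $C\max\{1,\|u\|_\infty\}$, which follows from (2).

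The printed bound fails for $u_k=k^{-(2+\gamma)/(1+\gamma)}\sin(kx_1)$ with $k\ge2$. The supremum of $|Du_k|^\gamma|\Delta u_k|$ does not depend on $k$, while $\|Du_k\|_\infty/\|u_k\|_\infty=k$.

**The range of $M$ in (1).** In [1] the condition is printed for $\|M\|\le1$, but the rescaling in [1, Lemma 6.2] uses it for all $M$. The two versions agree when $F$ is positively homogeneous of degree one in $M$. In general the restricted version is not enough, as the following example shows.

In the plane, take $u=r^{5/4}\cos2\vartheta$ in polar coordinates. No smooth function touches $u$ at the origin. Elsewhere $D^2u$ is homogeneous with negative determinant, so $\operatorname{tr}(a(x)D^2u)=0$ for some uniformly elliptic matrix field $a$. Let $F(x,M)$ be the median of the three numbers

$$\operatorname{tr}M,\qquad \operatorname{tr}(a(x)M)-K,\qquad \operatorname{tr}(a(x)M)+K .$$

This operator is uniformly elliptic, and for large $K$ it equals $\operatorname{tr}M$ whenever $\|M\|\le1$. Moreover $|Du|\,F(x,D^2u)$ is bounded. Yet $u\notin C^{1,1/2}$, although in the plane (R) holds for every $\alpha_0<1$ by Nirenberg's theorem [13].
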